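\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\newcommand{\pf}{\noindent\textit{Proof. }}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{Impulse control and rapid stabilization for heat equations with sources of arbitrary growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the heat equation on an interval, with a bounded time-dependent potential and a nonlinear source $f$ such that $sf(s)\ge-\kappa s^2\ln(e+s^2)$. No upper bound is imposed, so free solutions may blow up arbitrarily fast. We prove that one impulse, supported in any subinterval, prevents blow-up and steers any bounded state uniformly close to any continuous target satisfying the boundary condition, at any prescribed time. The power of the logarithm is optimal. We deduce rapid output stabilization of large solutions, with impulses and local measurements at an arbitrary fixed period. The proof combines Chebyshev alternation with a scale of Lyapunov functionals.
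\end{abstract}

\section{Introduction}

Let $\Omega=(0,1)$, and let $V$ be a measurable function on $\Omega\times(0,\infty)$ with $|V|\le v$. We consider the equation
\begin{equation}\label{eq}
y_t-y_{xx}+V(x,t)y=f(y),\qquad y(0,t)=y(1,t)=0,
\end{equation}
where, for some $\kappa\ge0$,
\begin{equation}\label{hyp}
f\in C^1(\mathbb R),\qquad f(0)=0,\qquad sf(s)\ge-\kappa s^2\ln(e+s^2)\quad\text{for all }s\in\mathbb R .
\end{equation}
This condition limits only absorption. It allows $|s|^{p-1}s$ for every $p>1$, $e^s-1$, $\sinh s$, and sources which grow faster still. No parity or monotonicity is required.

For $f=0$ and $V=V(x)$, in any dimension, Phung, Wang and Xu \cite{PWX} proved approximate null controllability by one localized impulse, and built from it a rapidly stabilizing output feedback. They proposed time-dependent potentials and semilinear equations as further problems. We treat both at once, in dimension one and for large data. Given $T>0$ and nonempty open sets $\omega_1,\omega_2\subset\Omega$, the closed loop is
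\begin{equation}\label{loop}
\left\{\begin{array}{ll}
y\text{ solves (\ref{eq})},& t\notin\{T,2T,\dots\},\\[2pt]
y(nT)=y(nT_-)+1_{\omega_2}\mathcal F_n\big(1_{\omega_1}^*y((n-\tfrac12)T)\big),& n\ge1 .
\end{array}\right.
\end{equation}
Here $1^*_{\omega_1}$ is restriction to $\omega_1$, and $1_{\omega_2}$ is extension by zero.

All functions are real. We write $\|\cdot\|$ for the norm of $L^\infty(\Omega)$, $\|\cdot\|_p$ for that of $L^p(\Omega)$, and $\mathcal B_M=\{z:\|z\|\le M\}$. The space $C_0$ consists of the continuous functions on $[0,1]$ which vanish at both ends. A solution is a bounded mild solution. Away from the initial time it belongs to $W^{2,1}_p$ for all finite $p$, so $y$ and $y_x$ are continuous. In Sections 2 and 3, the constants in the statements depend on $V$ only through $v$.

Our main theorem, stated in Section 5, says the following.
\begin{itemize}
\item For all $y_0\in L^\infty(\Omega)$, $y_d\in C_0$ and $T,\varepsilon>0$, one can change $y_0$ on $\omega_2$ so that the \emph{free} solution exists on $[0,T]$ and $\|y(T)-y_d\|\le\varepsilon$.
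\item For all $\gamma,M>0$, there are continuous laws $\mathcal F_n$ such that every solution of (\ref{loop}) which is bounded by $M$ before the first impulse is global, and $\|y(t)\|\le Ce^{-\gamma t}\|y(0)\|$.
\end{itemize}
The first assertion becomes false if $\ln$ is replaced by $\ln^{1+\delta}$ in (\ref{hyp}), even for $\omega_2=\Omega$.

The strategy is as follows. We truncate $f$, and choose the step function with $N$ steps in the control region which minimizes $\|y(T)-y_d\|$. The optimal error equioscillates at $N+1$ points. If it is not small, the solution has therefore kept almost all its oscillations up to time $T$. The central estimate, Theorem \ref{obs}, shows that then, at most times, \emph{every} oscillation is large. But $N$ steps cannot make $N+1$ large oscillations in a short time. So the error is small for some $N$ which does not depend on the truncation. A separate a priori bound removes the truncation.

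We add some notes on earlier work and on the scope of the results.

\begin{enumerate}
\item For controls acting during a time interval, approximate controllability with Lipschitz $f$ is proved in \cite{FPZ}. Fern\'andez-Cara and Zuazua \cite{FZ} reached the growth $o(|s|\ln^{3/2}|s|)$. Null controllability for $f(s)=Ks\ln^p(2+|s|)$ was recently obtained for $p<2$ by Le Balc'h \cite{LB}, and for $p=2$ by Chorfi, Et-Tahri and Maniar \cite{CEM}. These results hold in every dimension and restrict the size of $|f|$. For other linear impulse problems, see \cite{QW,CEMZ}.

\item The closest work is that of L\"u and Wang \cite{LW}. Answering questions of Coron \cite{Co}, they prove small-time global boundary controllability to trajectories for $y_t=y_{xx}+y^3$. Their Proposition 2.1 is in effect a one-impulse statement for this equation: the datum is chosen on half of the interval, the time is sufficiently short, and the approximation is in $L^2$. Data made of finitely many bumps, zero counting, and comparison with data of one sign are used there, and they are also used below. L\"u and Wang interpolate at fixed nodes and derive a limit equation for the amplitude, based on the scaling of the cubic term. We use best approximation and Theorem \ref{obs} instead. This is what permits every $f$ in (\ref{hyp}), rough potentials, and every time $T$. The last point is essential for a fixed sampling period.

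\item The case $\omega_2=\Omega$ says that the time-$T$ map of (\ref{eq}) has dense range. Questions of this kind go back to Bardos and Tartar \cite{BT}.

\item The functionals of Subsection 2.2 are of the type introduced by Zelenyak \cite{Z}. The nodal arguments come from Matano \cite{M} and Angenent \cite{A}. Alternation for nonlinear families is also classical; see \cite{To}.

\item The method is one-dimensional, and we claim nothing in higher dimension. We do not estimate the cost explicitly in terms of $\varepsilon$ or $\gamma$.
\end{enumerate}

Section 2 contains the central estimate. Section 3 constructs the impulse. Section 4 recovers the state from one local measurement, and Section 5 assembles the main result.

\section{Observation at one point}

Fix $\chi\in C_c^\infty(\mathbb R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $K\ge1$, the function $f_K(s)=\chi(s/K)f(s)$ satisfies (\ref{hyp}) with the same $\kappa$. All solutions of
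\begin{equation}\label{eqK}
y_t-y_{xx}+Vy=f_K(y),\qquad y(0,t)=y(1,t)=0
\end{equation}
are global.

Let $0<x_1<\dots<x_n<1$. A function $u\in C_0$ \emph{alternates} at these points if $\sigma_iu(x_i)>0$ for signs $\sigma_i=\pm1$ with $\sigma_{i+1}=-\sigma_i$. It \emph{alternates weakly} if $\sigma_iu(x_i)\ge0$. For $b>0$, let $\nu_b(u)$ be the largest number of points at which $u$ alternates with $|u(x_i)|\ge b$. When $u$ is $C^1$, we can take these points to be critical points, by maximizing $|u|$ on each nodal interval concerned.

\begin{thm}\label{obs}
Let $T,b_0,b,\sigma>0$ and $d\in\mathbb N$. There are $n_0$ and $K_0$ with the following property. Let $n\ge n_0$ and $K\ge K_0$. Let $y$ solve (\ref{eqK}), where $y(0)$ is constant on each of $n$ intervals which partition $\Omega$. Assume that
\begin{equation}\label{alive}
\nu_{b_0}(y(t))\ge n-d\qquad\text{for all }t\in(0,T].
\end{equation}
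Then the set
\[
E=\Big\{t\in(0,T):\ \min_{x\in[0,1]}\big(|y(x,t)|+|y_x(x,t)|\big)\le b\Big\}
\]
has measure less than $\sigma$.
\end{thm}

\begin{rem}\rm
Thus a bound on $(y,y_x)$ at one moving point, on a set of times of given measure, bounds the number of persistent oscillations. No bound on the size of $y$ is assumed. This statement takes over the role which the spectral inequality has in the linear theory.
\end{rem}

\subsection{Counting oscillations}

In this subsection $u$ solves $u_t-u_{xx}=pu$ with Dirichlet conditions and $p\in L^\infty$. We use the following theorem of Angenent \cite{A}.

\medskip
\noindent(A) \textit{If the initial datum is not zero, then at each later time $u(t)$ has finitely many zeros in $[0,1]$. Their number does not increase, and it drops strictly across each time at which there is a multiple zero in $[0,1]$.}

\begin{lem}\label{sturm}
In $(i)$ and $(ii)$, let $u$ be continuous on $[0,1]\times[t_0,t_1]$, let $\tau=t_1-t_0$ and $0<\varepsilon\le b$, and assume that $|p|\le\lambda$ wherever $|u|\le2b$.
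\begin{description}
\item[$(i)$] $\nu_{\varepsilon e^{-\lambda\tau}}(u(t_0))\ge\nu_\varepsilon(u(t_1))$.
\item[$(ii)$] If $\lambda\tau\le1/2$, then $\nu_b(u(t_0))\ge\nu_\varepsilon(u(t_1))-2b/(\varepsilon\sqrt\tau)$.
\item[$(iii)$] Let $0\ne u(0)\in L^\infty(\Omega)$ be nonnegative or nonpositive on each interval of a finite partition of $\Omega$. List its signs from left to right, omitting the intervals where it vanishes identically. If $u(T)$ alternates weakly with signs $\sigma_1,\dots,\sigma_n$, then these signs form a subsequence of that list.
\end{description}
\end{lem}

\pf Let $u(t_1)$ alternate at $x_1<\dots<x_n$ with $|u(x_i,t_1)|\ge\varepsilon$. Let $D_i$ be the component of $\{u\ne0\}$ in $[0,1]\times[t_0,t_1]$ which contains $(x_i,t_1)$. Put $u_i=|u|$ on $D_i$ and $u_i=0$ elsewhere in $\mathbb R\times[t_0,t_1]$. Kato's inequality gives $\partial_tu_i-\partial_x^2u_i\le pu_i$. Hence the section $D_i^0$ of $D_i$ at time $t_0$ is nonempty. Paths in $D_i$ and $D_{i+1}$ from the top to the bottom of the rectangle cannot cross. So $D_i^0$ lies to the left of $D_{i+1}^0$.

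As long as $u_i\le2b$, it is bounded by $e^{\lambda(t-t_0)}$ times the solution of the heat equation on $\mathbb R$ with datum $u_i(t_0)$. This gives $\|u_i(t_0)\|\ge\varepsilon e^{-\lambda\tau}$, and hence $(i)$. If $\lambda\tau\le1/2$ and $\|u_i(t_0)\|<b$, it also gives $\varepsilon\le b|D_i^0|/\sqrt\tau$. There are at most $b/(\varepsilon\sqrt\tau)$ such indices. Removing one of them costs at most two alternation points, and $(ii)$ follows.

The ordering of the $D_i^0$ proves $(iii)$ for a continuous datum and strict alternation. Bounded data are treated by $L^2$ approximation with continuous data having the same list of signs, since the states at time $T$ then converge uniformly.

Suppose now that the alternation is weak. Fix $w_0\in C_c^\infty(\Omega)$ with $\sigma_iw_0(x_i)>0$. By (A), there are times $s<T$ arbitrarily close to $T$ at which all zeros of $u(s)$ in $[0,1]$ are simple. Take one so close that the solution $w$ of the same equation with $w(s)=w_0$ satisfies $\sigma_iw(x_i,T)>0$. For $\eta>0$, the function $u+\eta w$ alternates with signs $\sigma_i$ at time $T$, hence at time $s$. For small $\eta$, it has at time $s$ the same succession of signs as $u(s)$. The strict case on $[0,s]$ completes the proof.\eop

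\subsection{A family of Lyapunov functionals}

Put
\[
F(s)=\int_0^sf_K+\frac{\kappa+1}2s^2\ln(e+s^2),\qquad W(h)=|\{s:F(s)<h\}| .
\]
On $[-K,K]$, the function $F$ is unaffected by the truncation. By (\ref{hyp}),
\begin{equation}\label{F}
sF'(s)\ge s^2,\qquad F(s)\ge\tfrac12s^2\ln(e+s^2),\qquad W(h)^2\le\frac{Ch}{\ln(e+h)} .
\end{equation}
For a solution $y$ of (\ref{eqK}), define
\[
H=\tfrac12y_x^2+F(y),\qquad q=y_{xx}+F'(y),\qquad r=q-y_t=Vy+F'(y)-f_K(y).
\]
Then, with $C$ depending only on $v$ and $\kappa$,
\begin{equation}\label{Hx}
H_x=y_xq,\qquad |r|\le C|y|\ln(e+y^2),\qquad r^2\le CH\ln(e+H).
\end{equation}

A \emph{weight} is a nonnegative $\rho\in C^1([0,\infty))$ with compact support. To a weight we attach
\[
\Psi(h)=\int_h^\infty\rho,\qquad a(s)=\int_0^\infty\rho\big(F(s)+\tfrac12\xi^2\big)d\xi,\qquad I=\int_{\mathbb R}a,
\]
\[
L(s,w)=\int_0^\infty\max(|w|,\xi)\,\rho\big(F(s)+\tfrac12\xi^2\big)d\xi,\qquad \mathcal L(t)=\int_\Omega L(y,y_x)\,dx .
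\]
Directly from the definition,
\begin{equation}\label{Lb}
\max\{\Psi(F(s)),\,a(s)|w|\}\le L(s,w)\le\Psi(F(s))+a(s)|w| .
\end{equation}
Moreover, with $h=F(s)+w^2/2$, we have $L=a(s)|w|$ if $\rho=0$ on $[h,\infty)$, and $L=\Psi(0)$ if $\rho=0$ on $[0,h]$.

\begin{lem}\label{lyap}
The function $\mathcal L$ is locally absolutely continuous for $t>0$, and
\begin{equation}\label{Ld}
\mathcal L'=-\int_\Omega\rho(H)\,q\,(q-r)\,dx .
\end{equation}
If $y(0)$ is a step function with $n$ steps, then
\begin{equation}\label{L0}
\limsup_{t\to0}\mathcal L(t)\le\int_\Omega\Psi(F(y(0)))\,dx+(n+1)I .
\end{equation}
\end{lem}

\pf We have $L_w=\int_0^w\rho(F(s)+\xi^2/2)\,d\xi$ and $L=wL_w+\Psi(h)$, with $h$ as above. Hence $L_{ww}=\rho(h)$ and $L_s-wL_{ws}=-\rho(h)F'(s)$. Since $y_t=0$ at the endpoints, integration by parts gives $\mathcal L'=-\int\rho(H)qy_t$. The computation is justified by mollifying $y$ in time.

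Let $y^0$ solve the Dirichlet heat equation with datum $y(0)$. The source in (\ref{eqK}) is bounded, so $y(t)-y^0(t)\to0$ in $C^1([0,1])$. Cut $\Omega$ at the midpoints of the steps. On each of the $n+1$ pieces, $y^0(t)$ differs by $o(1)$ in $C^1$ from a bounded monotone error-function profile. Therefore $\int a(y)|y_x|\le(n+1)I+o(1)$. Together with (\ref{Lb}), this proves (\ref{L0}).\eop

\subsection{Proof of Theorem \ref{obs}}

We may assume $\sigma\le T$ and $n\ge d+2$. In this proof, positive constants $c,C$ depend only on $T,b_0,\sigma,d,v,\kappa$. For $j\ge0$ put
\[
h_j=\tfrac12\,4^{j-1}b_0^2,\qquad k_j=\frac{\sqrt{h_j}}{W(h_j)},\qquad k_j^*=\max_{0\le i\le j}k_i .
\]
By (\ref{F}), $k_j\ge c\sqrt{j+1}$. For $j\ge1$ we use the weight $\rho_j(h)=h_j^{-1}(1-h/h_j)_+^2$, and we set
\[
\Theta_j=(1-H/h_j)_+^2,\qquad D_j(t)=\int_\Omega\rho_j(H)q^2dx .
\]
Since $H_x=y_xq$, we have $|\partial_x\Theta_j|^2\le8\rho_j(H)q^2$. So for measurable $U\subset\Omega$,
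\begin{equation}\label{var}
\Big(\int_U|\partial_x\Theta_j|\,dx\Big)^2\le8|U|\int_U\rho_j(H)q^2dx .
\end{equation}
For each $t$, choose critical points $x_1<\dots<x_{n-d}$ which realize (\ref{alive}). Put
\[
U_i=[x_i,x_{i+1}],\qquad m_j(t)=\sum_{i=1}^{n-d-1}\max_{U_i}\Theta_j .
\]
Note that $m_j(t)$ is nondecreasing in $j$.

\step{Step 1: The dissipation is bounded by $m_j$.}

For the weight $\rho_j$ we have
\[
\Psi_j\le\tfrac13,\qquad a_j(s)\le\sqrt{2/h_j}\,(1-F(s)/h_j)_+^2,\qquad I_j\le\sqrt2/k_j .
\]
On $U_i$, the function $y$ takes all values between $y(x_i)$ and $y(x_{i+1})$. These two values have opposite signs, and $H=F(y)$ at both points. Outside this range of values, therefore, $a_j\le\sqrt{2/h_j}\max_{U_i}\Theta_j$. As the support of $a_j$ has length $W(h_j)$, we get
\[
\mathcal L_j(t)\ge\sum_i\int_{U_i}a_j(y)|y_x|\,dx\ge(n-d-1)I_j-\sqrt2\,m_j(t)/k_j .
\]
Where $\rho_j(H)\ne0$ we have $|y|\le W(h_j)$ and $\ln(e+y^2)\le Cj$. So (\ref{Hx}) and (\ref{Ld}) give $\mathcal L_j'\le-\frac12D_j+Cj^2/k_j^2$. We integrate and use (\ref{L0}). The terms $nI_j$ cancel, and
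\begin{equation}\label{s1}
\int_0^tD_j\le C\Big(1+\frac{j^2}{k_j^2}+\frac{m_j(t)}{k_j}\Big)\qquad\text{for }0<t\le T .
\end{equation}

\step{Step 2: $m_J$ is bounded by the dissipation.}

We claim that for every $J\ge1$ and almost every $t$,
\begin{equation}\label{s2}
m_J(t)\le6k_J^*+C\Big(\sum_{j=1}^JD_j(t)\Big)^{1/2}.
\end{equation}
On each $U_i$ we have $\max H\ge b_0^2/2=h_1$. There are three kinds of intervals.

First, suppose $\max_{U_i}H\ge h_J$. Then $\Theta_J$ vanishes somewhere in $U_i$, so $\max_{U_i}\Theta_J\le\int_{U_i}|\partial_x\Theta_J|$. By (\ref{var}), these intervals contribute at most $\sqrt{8D_J}$ to $m_J$.

For any other interval, $h_j\le\max_{U_i}H<h_{j+1}$ for some $1\le j<J$. Suppose, second, that $\min_{U_i}H\le h_{j-1}$. Then $\Theta_j$ varies by at least $9/16$ on $U_i$, so
\[
1\le C|U_i|^{1/2}\Big(\int_{U_i}\rho_j(H)q^2dx\Big)^{1/2}.
\]
By the Cauchy--Schwarz inequality, there are at most $C(\sum_{j\le J}D_j)^{1/2}$ such intervals.

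Third, suppose $\min_{U_i}H>h_{j-1}$. Then $y$ crosses the whole set $\{F<h_{j-1}\}$ with $|y_x|\le\sqrt{2h_{j+1}}$. Thus $|U_i|\ge1/(4\sqrt2\,k_{j-1})$, and there are at most $6k_J^*$ such intervals.

Each interval contributes at most $1$ to $m_J$, so (\ref{s2}) follows.

\step{Step 3: A bound which does not depend on $n$.}

Fix $J\ge1$ and put
\[
A_J=k_J^*+J,\qquad Y(t)=\sum_{j=1}^J\frac{k_j}{\sqrt j}\int_0^tD_j .
\]
Since $k_j\ge c\sqrt j$, we have $\sum_{j\le J}D_j\le CY'$. By (\ref{s1}) and (\ref{s2}), $Y$ is finite on $[0,T]$ and
\[
Y\le CJ(A_J+m_J)\le C_1J\big(A_J+\sqrt{Y'}\big)\qquad\text{a.e.}
\]
Let $t_*=T-\sigma/4$. If $Y(t_*)\ge2C_1JA_J$, then $Y'\ge Y^2/(2C_1J)^2$ on $(t_*,T)$, which forces $Y(t_*)\le16C_1^2J^2/\sigma$. In either case,
\begin{equation}\label{s3}
\int_0^{T-\sigma/4}\sum_{j=1}^JD_j\le CA_J^2 .
\end{equation}
By (\ref{s2}), there is then a time $t\in(T-\sigma/2,t_*)$ with $m_J(t)\le CA_J$. Using (\ref{s1}) at this time, we obtain
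\begin{equation}\label{s4}
\int_0^{T-\sigma/2}D_J\le C\,\Gamma_J,\qquad\text{where }\Gamma_J=\frac{J^2}{k_J^2}+\frac{k_J^*+J}{k_J}.
\end{equation}

\step{Step 4: A point with bounded $H$ forces dissipation at all levels.}

Assume $|E|\ge\sigma$ and $K\ge b$. Fix $j_0$ with $h_{j_0}\ge b^2/2+F(b)+F(-b)$; it does not depend on $K$. Let $J>j_0$, and let $Z_J$ be the set of $t\in(0,T-\sigma/2)$ with $\max_xH<h_J$. Suppose that $|Z_J|\le\sigma/4$.

The set $E'=(E\cap(0,T-\sigma/2))\setminus Z_J$ has measure at least $\sigma/4$. For $t\in E'$, the function $H(\cdot,t)$ takes every value in $[h_{j_0},h_J]$. Put $\mu_j(t)=|\{x:h_{j-1}<H<h_j\}|$. For $j_0<j\le J$, inequality (\ref{var}) gives $\mu_jD_j\ge c$ a.e.\ on $E'$. By the Cauchy--Schwarz inequality and (\ref{s4}), $\int_{E'}\mu_j\ge c/\Gamma_j$. Since $\sum_j\mu_j\le1$, we conclude that
\begin{equation}\label{s5}
\sum_{j=j_0+1}^J\frac1{\Gamma_j}\le C_2,
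\end{equation}
where $C_2$ does not depend on $J$, $n$ or $K$.

\step{Step 5: Choice of $J$, $K_0$ and $n_0$.}

Compute $k_j$ and $\Gamma_j$ with the untruncated function $f$. We claim that $\sum_j1/\Gamma_j=\infty$. If $k_j=k_j^*\ge j$ for infinitely many $j$, then $\Gamma_j\le3$ for those $j$. Otherwise $k_j^*\le j$ for all large $j$, and then $\Gamma_j\le Cj$ because $k_j\ge c\sqrt j$. The claim follows.

Choose $J$ so that (\ref{s5}) fails, and take $K_0=\max\{1,b,\sqrt{2h_{J+1}}\}$. By (\ref{F}), truncation at $K\ge K_0$ does not change $k_0,\dots,k_{J+1}$. On $Z_J$ we have $m_{J+1}\ge\frac9{16}(n-d-1)$. So (\ref{s2}) and (\ref{s3}), at level $J+1$, give
\[
|Z_J|\le CA_{J+1}^2/(n-d-1)^2 .
\]
This is at most $\sigma/4$ for $n\ge n_0$, with $n_0$ independent of $K$. Step 4 now excludes $|E|\ge\sigma$.\eop

\section{Impulse control}

Fix an open interval $\omega$ with $\overline\omega\subset\Omega$. Divide it into $N$ equal intervals. Let $E_N$ be the space of functions which are constant on each of them and vanish outside $\omega$. For $z\in L^\infty(\Omega)$, let $z^\circ$ equal $0$ on $\omega$ and $z$ elsewhere. Our impulses replace $z$ by $z^\circ+\varphi$ with $\varphi\in E_N$.

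\begin{thm}\label{imp}
Let $T,M,\varepsilon>0$.
\begin{description}
\item[$(i)$] For each compact set $\mathcal Y\subset C_0$, there are $N$, $R$ and a continuous map $\Phi:\mathcal B_M\times\mathcal Y\to E_N$ such that the solution of (\ref{eq}) with $y(0)=z^\circ+\Phi(z,y_d)$ exists on $[0,T]$, and
\[
\sup_{t\le T}\|y(t)\|\le R,\qquad\|y(T)-y_d\|\le\varepsilon .
\]
\item[$(ii)$] There are $N$, $R$ and a continuous map $\Phi_0:\mathcal B_M\to E_N$ such that the solution of (\ref{eq}) with $y(0)=z^\circ+\Phi_0(z)$ exists on $[0,T]$, and
\[
\sup_{t\le T}\|y(t)\|\le R\|z\|,\qquad\|y(T)\|\le\varepsilon\|z\| .
\]
\end{description}
\end{thm}

The first three subsections deal with the truncated equation. The theorem is proved in the fourth.

\subsection{Existence and uniqueness of the best impulse}

Let $S$ be the time-$T$ map of (\ref{eqK}). For $y_d\in C_0$, put
\[
e_N(z)=\inf_{\varphi\in E_N}\|S(z^\circ+\varphi)-y_d\| .
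\]
We call a minimizer a \emph{best impulse}, and the corresponding solution a \emph{best trajectory}. The \emph{extreme data} are the four functions which vanish on $\omega$ and equal $M$ or $-M$ on each of the two components of $\Omega\setminus\omega$.

\begin{lem}\label{best}
\begin{description}
\item[$(i)$] There is a unique best impulse $\varphi(z)$, and it depends continuously on $(z,y_d)$. It is characterized by equioscillation: there are $N+1$ ordered points $x_i\in\Omega$ and alternating signs $\sigma_i$ with
\begin{equation}\label{equi}
y(x_i,T)-y_d(x_i)=\sigma_i\|y(T)-y_d\| .
\end{equation}
\item[$(ii)$] On $\mathcal B_M$, each of the functions $e_N(z)$ and $\|\varphi(z)\|$ attains its maximum at an extreme datum.
\end{description}
\end{lem}

\pf Since $f_K$ is bounded, $S(z^\circ+\varphi)$ stays at bounded distance from the final state of the linear equation $u_t-u_{xx}+Vu=0$ with datum $\varphi$. This holds uniformly for bounded $z$. By (A), this linear map is injective on $E_N$. So the problem is coercive and has a minimizer.

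Differences of solutions of (\ref{eqK}), and solutions of its linearization, solve linear equations with bounded potentials. By Lemma \ref{sturm}$(iii)$, for any such $u$,
\begin{equation}\label{haar}
0\ne u(0)\in E_N\ \Longrightarrow\ u(t)\text{ does not alternate weakly at $N+1$ points, for }t>0 .
\end{equation}
In particular $u(T)$ has at most $N-1$ zeros in $\Omega$. So the range of the derivative of $\varphi\mapsto S(z^\circ+\varphi)$ is an $N$-dimensional Haar space on $\Omega$.

At a minimizer, $0$ is a best uniform approximation of $y(T)-y_d$ from this space. Otherwise, convexity of the norm would give a direction of strict descent. If the error is not zero, its extremal points form a compact subset of $\Omega$. The Chebyshev alternation theorem \cite[Chapter 3]{Ch} says that the error of a best approximation from an $N$-dimensional Haar space equioscillates at $N+1$ points. This gives (\ref{equi}), which is trivial if the error is zero.

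Conversely, let $y$ satisfy (\ref{equi}), and let $y'$ be any solution with $\|y'(T)-y_d\|\le\|y(T)-y_d\|$. Then
\begin{equation}\label{weak}
\sigma_i\,(y-y')(x_i,T)\ge0\quad\text{for all }i .
\end{equation}
With (\ref{haar}), this proves the characterization and uniqueness. Continuity follows from uniqueness and coercivity.

For $(ii)$, let $z^\pm$ be obtained from $z$ by replacing it with $\pm M$ to the left of $\omega$. We may assume $z\ne z^\pm$. Let $y,y^\pm$ be the best trajectories. Apply (\ref{weak}) to whichever of $y,y^+$ has the larger error. We see that $(y^+-y)(T)$ alternates weakly at $N+1$ points. The datum of $y^+-y$ is nonnegative to the left of $\omega$, has $N$ steps in $\omega$, and vanishes to the right. By Lemma \ref{sturm}$(iii)$, its $j$th step has the sign $(-1)^j$. The same holds for $y-y^-$. So each step of $\varphi(z)$ lies between those of $\varphi(z^-)$ and $\varphi(z^+)$.

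If $e_N(z)$ exceeded both $e_N(z^\pm)$, then (\ref{weak}) would hold for $y'=y^-$ and for $y'=y^+$. Lemma \ref{sturm}$(iii)$ would give both $\sigma_1=1$ and $\sigma_1=-1$, which is absurd. Repeating the argument to the right of $\omega$ proves $(ii)$.\eop

\subsection{The error of the best impulse}

\begin{prop}\label{err}
Let $M,\varepsilon>0$, and let $\mathcal Y\subset C_0$ be compact. There are $N_0$ and $K_0$ such that $e_N(z)\le\varepsilon$ whenever $N\ge N_0$, $K\ge K_0$, $z\in\mathcal B_M$ and $y_d\in\mathcal Y$.
\end{prop}

\pf The error is $1$-Lipschitz in $y_d$. So it is enough to treat one target $y_d\in C_c^\infty(\Omega)$, with $\varepsilon\le1$. By Lemma \ref{best}, we may take $z$ extreme. The best trajectory $y$ then starts from a step function with $n=N+2$ steps. Put
\[
B=1+\|y_d\|+\|y_d'\|,\qquad\lambda=v+\max_{|s|\le3B+2}|f'(s)|,
\]
and let $K\ge3B+2+2M$. Choose $\tau\le T/2$ with $\lambda\tau\le1$, independent of $N$ and $K$, and so small that:
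\begin{itemize}
\item the solution $\widetilde y$ with $\widetilde y(0)=z$ satisfies $|\widetilde y|\le2M$ on $[0,\tau]$;
\item the solution $\overline y$ with $\overline y(T-\tau)=y_d$ satisfies $|\overline y-y_d|+|\overline y_x-y_d'|\le\varepsilon/2$ on $[T-\tau,T]$.
\end{itemize}
In particular $|\overline y|+|\overline y_x|\le B$.

Suppose that $e_N(z)>\varepsilon$. By (\ref{equi}), $u=y-\overline y$ satisfies $\nu_{\varepsilon/2}(u(T))\ge N+1$. It solves a linear equation whose potential is bounded by $\lambda$ wherever $|u|\le2(B+1)$. Put $T'=T-\tau/2$. Lemma \ref{sturm}$(ii)$ gives $\nu_{B+1}(u(T'))\ge n-d$, where $d$ depends only on $B,\varepsilon,\tau$. Hence $\nu_1(y(T'))\ge n-d$. By Lemma \ref{sturm}$(i)$, condition (\ref{alive}) holds on $(0,T']$ with $b_0=e^{-\lambda T}$.

Apply Theorem \ref{obs} on $(0,T')$, with $b=2M+2B$ and $\sigma=\tau/2$. If $N$ and $K$ are large, there are $t_0\in(0,\tau/2)$ and $t_1\in(T-\tau,T')$ such that
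\begin{equation}\label{big}
|y|+|y_x|>2M+2B\qquad\text{on }[0,1]\times\{t_0,t_1\}.
\end{equation}
By Lemma \ref{sturm}$(i)$, $u(t_1)$ alternates at $N+1$ of its critical points. At these points $|y_x|\le B$, so (\ref{big}) gives $|y|>|\overline y|$. Thus $y(t_1)$ alternates there too.

It follows that $y(t_0)$ alternates at $N+1$ of its own critical points. At these points $|y|>2M\ge|\widetilde y|$, again by (\ref{big}). So $(y-\widetilde y)(t_0)$ alternates at $N+1$ points. Its initial datum belongs to $E_N$, and this contradicts (\ref{haar}).\eop

\subsection{The cost of the best impulse}

\begin{prop}\label{cost}
Let $N\ge1$ and $M,M_1>0$. There is $R$ with the following property. Let $K\ge R$ and $y_d\in C_0$, and suppose that $\|y(T)\|\le M_1$ for all best trajectories with $z\in\mathcal B_M$. Then all these trajectories satisfy $|y|\le R$ on $\Omega\times[0,T]$.
\end{prop}

\pf Put $n=N+2$. Let $\ell$ be the shortest length among the $N$ steps and the two components of $\Omega\setminus\omega$. All constants below are independent of $K$, provided that $K$ is large.

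\step{Step 1: A weight spread over many levels.}

Let $h'\ge\max\{e,F(M_1),F(-M_1)\}$ and $\eta>0$. Since $\int^\infty dh/(h\ln h)=\infty$, there are $h''>h'$ and a weight $\rho$ supported in $(h',h'')$ such that
\[
\rho(h)\le\frac{\eta}{h\ln h},\qquad\int\rho=1 .
\]
They depend only on $h'$ and $\eta$. By (\ref{F}), for $h\ge e$ the set $\{(s,w):F(s)+w^2/2<h\}$ has area at most $Ch(\ln h)^{-1/2}$. Splitting the levels into the bands $[e^j,e^{j+1})$, we find
\[
I=\frac12\iint\rho\big(F(s)+\tfrac12w^2\big)\,ds\,dw\le C\eta\sum_{j\ge1}j^{-3/2}\le C\eta .
\]
By (\ref{Hx}) and (\ref{Ld}), $\mathcal L'\le\frac14\int\rho(H)r^2\le C\eta$. By (\ref{Lb}), $\mathcal L(T)\ge1$. So we can fix $\eta$ such that
\begin{equation}\label{low}
\inf_{0<t\le T}\mathcal L(t)>1-\ell+(n+1)I .
\end{equation}

\step{Step 2: The initial data are bounded.}

Let $z$ be extreme. If $F(y(0))\ge h''$ on one of the $n$ intervals, then (\ref{L0}) contradicts (\ref{low}). So $\|y(0)\|\le R_0:=\sqrt{2h''}$. By Lemma \ref{best}$(ii)$, the same bound holds for all $z\in\mathcal B_M$. Local existence and smoothing give a fixed $t_0\in(0,T/2)$ such that
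\[
|y|\le2R_0\ \text{ on }[0,t_0],\qquad\|y_x(t_0)\|\le C .
\]

In Steps 3--5 we prove the following claim. \emph{For each $b>0$ there is $R(b)$ such that, for large $K$, a best trajectory with $\nu_b(y(t))\le n$ for all $t\in(0,T]$ satisfies $|y|\le R(b)$.}

\step{Step 3: Two bounds for $H$.}

Repeat Step 1 with a larger $h'$, for which also $F(\pm b)\le h'$ and $H(\cdot,t_0)\le h'$. We assert that
\begin{equation}\label{min}
\min_xH(x,t)\le h''\qquad\text{for all }t\in(0,T].
\end{equation}
Otherwise $\mathcal L(t)=\int a(y)|y_x|$, and $y(t)$ is strictly monotone on each component of $\{x:F(y)<h''\}$. A component which contains neither $0$ nor $1$ joins values of opposite signs and of modulus at least $b$. So there are at most $n+1$ components, and $\mathcal L(t)\le(n+1)I$. This contradicts (\ref{low}).

Now take any weight supported in $(h',\infty)$ and bounded by $1/(h\ln h)$. For it, $\mathcal L(t_0)=\Psi(0)\le\mathcal L(T)$. So (\ref{Ld}) gives $\iint\rho(H)q^2\le\iint\rho(H)r^2\le C$ on $\Omega\times(t_0,T)$. By monotone convergence,
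\[
\int_{t_0}^T\int_{\{H>h'\}}\frac{q^2}{H\ln H}\,dx\,dt\le C .
\]
On $\{H>h'\}$ we have $|\partial_x\sqrt{\ln H}|\le|q|/\sqrt{H\ln H}$. With (\ref{min}), this yields
\begin{equation}\label{log}
\int_{t_0}^T\ln\big(e+\max_xH\big)\,dt\le C .
\end{equation}

\step{Step 4: The energy estimate.}

Put $X^2=\int_{t_0}^T\|y_t\|_2^2\,dt$, and let $0<\delta\le T/2$. By (\ref{log}), each interval of length $\delta$ in $[t_0,T]$ contains a time at which $\|y\|\le C_\delta$. Hence
\[
\|y(t)\|_2\le C_\delta+\sqrt\delta\,X\qquad\text{on }[t_0,T].
\]
The energy $\int_\Omega(\frac12y_x^2-\int_0^yf_K)\,dx$ is bounded above at $t_0$, and bounded below at $T$. Multiplying (\ref{eqK}) by $y_t$, we obtain
\[
X^2\le C+v^2\int_{t_0}^T\|y\|_2^2\,dt\le C+2v^2T(C_\delta^2+\delta X^2).
\]
Take $4v^2T\delta\le1$. Then $X\le C$ and $\|y(t)\|_2\le C$.

By (\ref{Hx}), $\|r\|_1\le C$ and $|\partial_x\sqrt{2H}|\le|q|$. So (\ref{min}) gives $\|y_x\|\le C+\|y_t\|_2$. We have proved that
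\begin{equation}\label{ani}
\int_{t_0}^T\big(\|y_t\|_2^2+\|y_x\|^2\big)\,dt\le C .
\end{equation}

\step{Step 5: The pointwise bound.}

Fix $x\in[0,1]$ and $t\in[t_0,T]$. Let $J_i\ni x$, $i\ge0$, be nested dyadic intervals of length $2^{-i}$. By (\ref{ani}), there are $s_i\in[t_0,T]$ with
\[
|s_i-t|\le2^{-3i/2}T,\qquad\|y_x(s_i)\|\le C2^{3i/4}.
\]
Let $\alpha_i$ be the mean of $y(s_i)$ on $J_i$. Then $|\alpha_0|\le C$, and
\[
|\alpha_{i+1}-\alpha_i|\le2^{-i}\|y_x(s_i)\|+2^{(i+1)/2}|s_{i+1}-s_i|^{1/2}X\le C2^{-i/4}.
\]
Since $\alpha_i\to y(x,t)$, the claim follows.

\step{Step 6: General data.}

For extreme data, $\nu_1(y(t))\le n$ by Lemma \ref{sturm}$(iii)$, so $|y|\le R(1)$. Let $y^*$ be the best trajectory for the extreme datum equal to $M$ on both sides of $\omega$. For any $z\in\mathcal B_M$, the datum of $y^*-y$ has one sign on each of the $n$ intervals. By Lemma \ref{sturm}$(iii)$, $\nu_b(y(t))\le n$ with $b=R(1)+1$. A second application of the claim finishes the proof.\eop

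\subsection{Proof of Theorem \ref{imp}}

For $(i)$, take $N=N_0$ from Proposition \ref{err}. Then take $R$ from Proposition \ref{cost}, with $M_1=\varepsilon+\max_{\mathcal Y}\|y_d\|$. Finally take $K\ge\max\{K_0,R\}$. The best trajectories are bounded by $K$, so they solve (\ref{eq}). We let $\Phi$ be the best impulse.

For $(ii)$, take $y_d=0$. A best trajectory $y$ also solves the linear equation with potential $\widetilde V=V-f_K(y)/y$. By the characterization (\ref{equi}), it is the best trajectory for this linear equation as well. Our results apply to linear equations, by taking $f=0$, and the linear problem is homogeneous in $z$.

Put $v_1=v+\max_{|s|\le1}|f'(s)|$. By Proposition \ref{err}, there is $N_1$ with two properties. First, $e_N\le1$ on $\mathcal B_M$ for $N\ge N_1$ and large $K$. Second, every linear equation with potential bounded by $v_1$ has $e_{N_1}(z)\le\varepsilon\|z\|$.

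Fix $N\ge N_1$. Proposition \ref{cost} bounds $y$, and hence gives $|\widetilde V|\le\widetilde v$, independently of large $K$. Apply that proposition again, now to the linear equation, with $M=1$ and $M_1=e^{\widetilde vT}$. Its hypothesis holds by comparison with $\varphi=0$. We obtain
\begin{equation}\label{lin}
|y|\le R_N\|z\|\qquad\text{for }z\in\mathcal B_M,
\end{equation}
where $R_N$ is independent of large $K$.

Let $\delta=1/R_{N_1}$. If $N=N_1$ and $\|z\|\le\delta$, then $|\widetilde V|\le v_1$, so $e_{N_1}(z)\le\varepsilon\|z\|$. Choose a multiple $N$ of $N_1$ such that $e_N\le\varepsilon\delta$ on $\mathcal B_M$, and then choose $K$ large. Since $E_{N_1}\subset E_N$, we have $e_N(z)\le\varepsilon\|z\|$ on all of $\mathcal B_M$. With (\ref{lin}), this proves $(ii)$.\eop

\section{Inverse problem}

To turn the impulse into an output feedback, we recover the state at the control time from the earlier local measurement.

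\begin{thm}\label{inv}
For all $T,R>0$ there is a continuous map $\mathcal R:L^2(\omega_1)\to C_0$ such that
\[
\mathcal R\big(1_{\omega_1}^*y(T/2)\big)=y(T)
\]
for every solution of (\ref{eq}) on $(0,T]$ with $|y|\le R$.
\end{thm}

\pf By parabolic regularity, these solutions form a compact set for locally uniform convergence on $[0,1]\times(0,T]$. So the pairs $(1_{\omega_1}^*y(T/2),y(T))$ form a compact subset of $L^2(\omega_1)\times C_0$.

If two solutions have the same first component, their difference vanishes on an interval at time $T/2$. By (A), it is zero at time $T/4$, hence at time $T$. The compact set is therefore the graph of a continuous map defined on a compact subset of $L^2(\omega_1)$. By Dugundji's theorem \cite{D}, a continuous map from a closed subset of a metric space into a Banach space extends continuously to the whole space.\eop

\section{Main result}

\begin{thm}\label{main}
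Assume (\ref{hyp}). Let $T>0$, and let $\omega_1,\omega_2\subset\Omega$ be nonempty open sets.
\begin{description}
\item[$(i)$] For all $y_0\in L^\infty(\Omega)$, $y_d\in C_0$ and $\varepsilon>0$, there is $g\in L^\infty(\omega_2)$ such that the solution of (\ref{eq}) with $y(0)=y_0+1_{\omega_2}g$ exists on $[0,T]$ and
\[
\|y(T)-y_d\|\le\varepsilon .
\]
\item[$(ii)$] For all $\gamma,M>0$, there are continuous maps $\mathcal F_n:L^2(\omega_1)\to L^\infty(\omega_2)$ and a constant $C$ such that every solution of (\ref{loop}) with $\sup_{t<T}\|y(t)\|\le M$ is global, and
\[
\|y(t)\|\le Ce^{-\gamma t}\|y(0)\|\qquad\text{for all }t\ge0 .
\]
If $V$ is $T$-periodic in time, and in particular if $V=V(x)$, then $\mathcal F_n$ does not depend on $n$.
\item[$(iii)$] Let $V=V(x)$. For all $\gamma>0$ and $y_0\in L^\infty(\Omega)$, there is $g\in L^\infty(\omega_2)$ such that the solution of (\ref{eq}) with $y(0)=y_0+1_{\omega_2}g$ is global and $\|y(t)\|=O(e^{-\gamma t})$, with no further control.
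\end{description}
\end{thm}

\pf Fix an open interval $\omega$ with $\overline\omega\subset\omega_2$.

\step{Step 1: Proof of $(i)$.} This is Theorem \ref{imp}$(i)$, with $1_{\omega_2}g=y_0^\circ+\Phi(y_0,y_d)-y_0$.

\step{Step 2: Proof of $(ii)$.} Apply Theorem \ref{imp}$(ii)$ with $\varepsilon=e^{-\gamma T}$ on each interval $[nT,(n+1)T]$. This gives maps $\Phi_{0,n}$ and one constant $R\ge1$ for all $n$. Let $\mathcal R_n$ be given by Theorem \ref{inv} on $((n-1)T,nT]$, with the bound $RM$. For $p\in L^2(\omega_1)$, define
\[
z=\max\{-M,\min\{M,\mathcal R_n(p)\}\},\qquad1_{\omega_2}\mathcal F_n(p)=z^\circ+\Phi_{0,n}(z)-z .
\]
Suppose that $|y|\le RM$ on $[(n-1)T,nT)$ and $\|y(nT_-)\|\le M$, which holds for $n=1$. Then the reconstructed state $z$ equals $y(nT_-)$. So the solution exists during the next period, and
\[
\sup_{nT\le t<(n+1)T}\|y(t)\|\le R\|y(nT_-)\|,\qquad\|y((n+1)T_-)\|\le e^{-\gamma T}\|y(nT_-)\| .
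\]
By induction, these estimates hold for all $n$. Before the first impulse, $\|y(t)\|\le e^{\lambda T}\|y(0)\|$ with $\lambda=v+\max_{|s|\le M}|f'(s)|$. Thus $(ii)$ holds with $C=Re^{(\lambda+2\gamma)T}$. In the periodic case the same maps serve for all $n$.

\step{Step 3: Proof of $(iii)$.} We may increase $\gamma$ so that it is not an eigenvalue of $-\partial_x^2+V-f'(0)$. Let $P$ be the spectral projection of $C_0$ associated with the eigenvalues below $\gamma$. It has finite rank. The strong stable manifold theorem (see \cite{CHT}) gives a continuous map $\psi$ from a neighborhood of $0$ in $\ker P$ to the range of $P$, with $\psi(0)=0$, such that the solution starting from $u+\psi(u)$ is global and $O(e^{-\gamma t})$.

Let $\mathcal Y$ be the closed unit ball of the range of $P$. Theorem \ref{imp}$(i)$ gives reachable states $G(y_d)$, continuous in $y_d\in\mathcal Y$, with $\|G(y_d)-y_d\|\le\varepsilon$. For small $\varepsilon$, the map
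\[
y_d\longmapsto y_d-PG(y_d)+\psi\big(G(y_d)-PG(y_d)\big)
\]
is well defined and sends $\mathcal Y$ into itself. By Brouwer's theorem it has a fixed point. At that point, $G(y_d)$ lies on the graph of $\psi$.\eop

\begin{rem}\rm
\begin{enumerate}
\item \emph{The logarithmic exponent in $(i)$ is optimal.} Suppose that $f(s)\le-s\ln^{1+\delta}s$ for large $s>0$, with $\delta>0$. For large $s_0$, the function $\max\{s_0,\exp((\delta t/2)^{-1/\delta})\}$ is a supersolution which tends to $+\infty$ as $t\to0$. It bounds $y(T)$ from above for all initial data, so $(i)$ fails even when $\omega_2=\Omega$. The same argument applies on the negative half-line. In particular, for a polynomial $f$ of degree at least two with $f(0)=0$, conclusion $(i)$ holds if and only if the degree is odd and the leading coefficient is positive.

\item \emph{Boundary control.} Extend $y_0$, $y_d$ and $V$ by zero to $(0,2)$. After rescaling, apply $(i)$ on this interval with $\omega_2=(1,2)$, and take the trace at $x=1$ as a control. For every $f$ in (\ref{hyp}), a bounded Dirichlet control at one end thus prevents blow-up and gives global approximate controllability in any time. This answers Coron's question on the prevention of blow-up \cite{Co}, settled for $f(s)=s^3$ in \cite{LW}, for sources of arbitrary growth.
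\end{enumerate}
\end{rem}

\end{document}
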